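# The Approximation Threshold of Correlation Clustering under Triadic Closure

Claude

*Autonomous unpublished manuscript*

**Abstract.** Correlation Clustering asks for a partition of the vertices of a graph that minimizes the number of edges between clusters plus the number of non-edges inside clusters. The best known approximation factor is 1.3865, the best known hardness is 24/23, and the strongest linear program in use has integrality gap at least 4/3. Recent work has steadily moved the best factors into sublinear and parallel models. It is not known where this ends, or whether speed must eventually cost accuracy.

We answer both questions for $c$-closed graphs, a standard model of social networks in which any two vertices with $c$ common neighbors are adjacent. Up to an additive $O(c)$ per vertex, the problem has a sharp threshold $\alpha^*$, where $1<\alpha^*<4/3$. Every factor above $\alpha^*$ is achievable in sublinear time $\tilde O(|V|)$, and every factor below $\alpha^*$ is Unique-Games-hard. For constant-round distributed algorithms the threshold is exactly $4/3$. Both lower bounds apply to general graphs, whose threshold remains open.

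## 1 Introduction

In Correlation Clustering the input is a graph $G=(V,E)$ whose edges mark similar pairs. A partition of $V$ pays one for every edge it cuts and one for every non-edge inside a part. We write $n=|V|$ and $m=|E|$, and $\mathrm{OPT}$ for the minimum cost.

Bansal, Blum and Chawla [BBC04] introduced the problem, and Charikar, Guruswami and Wirth [CGW05] proved it APX-hard. The pivot algorithm of Ailon, Charikar and Newman [ACN08] gives a 3-approximation, and rounding the metric LP gives 2.06 [CMSY15]. Stronger relaxations broke the barrier of 2 [CLN22, CLLN23].

Cao et al. [CCL+24] then introduced the cluster LP and rounded it within $1.485+\epsilon$. They also showed that its integrality gap is at least $4/3$, using line graphs, and that factors below $24/23$ are hard. García-Soriano and Schohn [GS26] improved the rounding to $1.3865+\epsilon$.

**Efficient algorithms.** Constant factors are achievable in sublinear time [AW22], and $3+\epsilon$ is achievable in a constant number of parallel rounds [BCMT22]. The starting point of this paper is the local search of Cohen-Addad, Lolck, Pilipczuk, Thorup, Yan and Zhang [CLP+24]. It goes below 2 in sublinear time, in streams, and in constantly many massively parallel rounds. The factor $1.485+\epsilon$ was later reached in sublinear time and constantly many rounds as well [CCL+25].

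These results match fast algorithms to the best polynomial-time algorithm of the day. They leave two questions open. *What is the best possible factor? Can fast algorithms reach it?*

### 1.1 Our Results

A graph is *$c$-closed* if any two non-adjacent vertices have fewer than $c$ common neighbors. Fox, Roughgarden, Seshadhri, Wei and Wein [FRS+20] proposed this as a distribution-free model of social networks. Every line graph is 5-closed, so the class contains the known $4/3$ gap instances.

**Theorem 1.** *There is a constant $\alpha^*$, with $1<\alpha^*<4/3$, such that the following hold for every $\epsilon>0$.*

1. *Given $c$ and query access to a $c$-closed graph, an algorithm running in expected time $n\log^{O(1)}n$ finds, with high probability, a clustering of cost at most $(\alpha^*+\epsilon)\,\mathrm{OPT}+O_\epsilon(cn)$.*
2. *For every constant $B$, it is Unique-Games-hard, given $c$ and a $c$-closed graph, to find a clustering of cost at most $(\alpha^*-\epsilon)\,\mathrm{OPT}+Bcn$.*

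By the recently announced proof of the Unique Games Conjecture [Ope26], the hardness is NP-hardness. So on this class, polynomial time gives no better factor than sublinear time. To our knowledge, this is the first pair of matching bounds for the unconstrained problem on a class where it is APX-hard.

Distributed algorithms have a different threshold.

**Theorem 2.** *For every $\epsilon>0$, the following hold in the LOCAL model.*

1. *On $c$-closed graphs, $O_\epsilon(1)$ rounds suffice for expected cost at most $(4/3+\epsilon)\,\mathrm{OPT}+O_\epsilon(cn)$.*
2. *For every constant $B$, achieving expected cost at most $(4/3-\epsilon)\,\mathrm{OPT}+Bn$ requires $\Omega(\log n)$ rounds, even on 2-closed graphs.*

Together, the theorems separate sublinear time from constantly many distributed rounds.

We do not settle the problem on general graphs, and we do not improve the factor 1.3865 there. The additive term $O(cn)$ is negligible when $\mathrm{OPT}\gg cn$, but it makes our upper bounds vacuous on graphs of maximum degree $O(c)$. As in Raghavendra's theorem for constraint satisfaction [Rag08], $\alpha^*$ is the integrality gap of a semidefinite program, and we have no closed form for it.

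### 1.2 Techniques

**Cliques as variables.** In a $c$-closed graph, a near-optimal clustering lets every vertex choose one of a constant number of large, nearly disjoint cliques. The goal is then to maximize the sum of the squared *loads*, where the load of a clique is the number of vertices choosing it. Write $\ell^2=\max_t(2t\ell-t^2)$. Each clique now announces a target load $t$, and each vertex joins the clique with the largest announcement. This is a constraint satisfaction problem (CSP) whose variables are the cliques and whose constraints are the vertices.

**An equivalence in both directions.** To obtain matching bounds from the theory of CSPs, we need two reductions.

The first turns a graph into an instance of a fixed finite CSP. Its error must be small relative to $\mathrm{OPT}$, which may be far below $m$. We achieve this by fixing the cliques that are almost isolated and cutting the range of clique sizes into bounded windows.

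The second turns every instance of that CSP back into a graph. The difficulty is that the size of a clique is both a parameter of the constraints and the degree of a variable. We reconcile the two by copying variables.

**Locality.** A distributed algorithm can solve a convex relaxation of the load problem. Exponential clocks with suitably modified rates round it within $4/3$. The algorithm cannot do better, because it cannot tell an expander from its bipartite double cover.

### 1.3 Further Related Work

Thresholds are known when there are hard constraints. For constrained Correlation Clustering the threshold is 2 under the Unique Games Conjecture [AKV26, CX26a, CX26b].

On regular line graphs, our load problem is close to Min Sum Vertex Cover. For that problem, Feige, Lovász and Tetali [FLT04] obtain $4/3$ on regular graphs and improve on it by semidefinite programming. See also Stanković [Sta22].

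Exponential clocks come from [KT02, BNS13] and are equivalent to the cluster-based rounding of [CCL+24]. Random hyperplanes come from [GW95]. Treating almost isolated cliques separately follows the idea of preclustering [CLLN23, CLP+24]. Yoshida [Yos11] proved that linear programming determines the threshold of constant-time algorithms for bounded-degree CSPs, which is similar in spirit to Theorem 2.

## 2 Preliminaries

**Graph notation.** We write $d(v)$ for the degree of $v$, $d(v,C)$ for its number of neighbors in $C$, and $N[v]$ for its closed neighborhood.

**Closed graphs.** We use two elementary facts.

**Lemma 3.** *Let $G$ be $c$-closed.*

1. *A vertex outside a maximal clique $K$ has fewer than $c$ neighbors in $K$. In particular, distinct maximal cliques share fewer than $c$ vertices.*
2. *Every clustering can be refined into cliques at an additional cost of at most $cn$.*

*Proof.* A vertex $v\notin K$ is non-adjacent to some $w\in K$. Its neighbors in $K$ are common neighbors of $v$ and $w$, which proves the first part.

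For the second part, suppose a vertex $v$ of a non-singleton cluster $C$ has $2d(v,C)\le |C|-1+c$. Making $v$ a singleton increases the cost by $2d(v,C)-(|C|-1)\le c$. Repeat as long as possible. Afterwards, two non-adjacent vertices of one cluster would have more than $c$ common neighbors, so all clusters are cliques. ∎

**Constraint satisfaction.** Let $\Lambda$ be a finite set of real cost functions over a finite alphabet. An instance $I$ applies these functions to tuples of variables, with weights summing to one. Let $\mathrm{val}(I)$ be the minimum cost of an assignment.

The *basic SDP* has a unit vector $\mathbf v_0$, a vector $\mathbf v_{x,t}$ for each variable $x$ and value $t$, and a distribution $\mu_j$ on assignments to the variables of each constraint $j$. For all variables $x,x'$ of $j$, possibly equal, it requires
$$\langle \mathbf v_{x,t},\mathbf v_{x',t'}\rangle=\Pr_{\mu_j}[x=t,\ x'=t'],\qquad \langle \mathbf v_{x,t},\mathbf v_0\rangle=\Pr_{\mu_j}[x=t].$$
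Its value $\mathrm{sdp}(I)$ is the minimum weighted expected cost. We state the known results for minimization.

**Theorem 4.** *Fix $\Lambda$ and $\delta>0$.*

1. *[Rag08] For every instance $I$, it is Unique-Games-hard to distinguish instances $J$ with $\mathrm{val}(J)\le\mathrm{sdp}(I)+\delta$ from those with $\mathrm{val}(J)\ge\mathrm{val}(I)-\delta$.*
2. *[RS09, Ste10] Suppose $\mathrm{val}(I)\le\alpha\,\mathrm{sdp}(I)+\beta$ for all instances. Then, given $I$ with $N$ constraints, a randomized algorithm running in time $N\log^{O(1)}N$ finds, with constant probability, an assignment of cost at most $\alpha\,\mathrm{val}(I)+\beta+\delta$.*

### 2.1 Sublinear and distributed models

In the *sublinear model*, the degree and the $i$-th neighbor of a vertex can be queried in constant time.

In the *LOCAL model*, vertices have unique identifiers and exchange arbitrary messages with their neighbors in synchronous rounds. At the end, each vertex outputs a cluster label. Algorithms may be randomized, and they know $n$ and $c$.

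## 3 From Clusterings to Clique Assignments

Let $\mathcal A$ be a family of vertex sets. An *assignment* $\varphi$ sends each covered vertex to a set containing it. The *load* $\ell_A$ is the number of vertices sent to $A$. Define
$$\Phi(\varphi)=\sum_{A\in\mathcal A}\bigl(|A|^2-\ell_A^2\bigr),\qquad \Phi^*=\min_\varphi\Phi(\varphi).$$
For $\theta\in[0,1]^{\mathcal A}$, define $\Psi(\theta)=\sum_v\psi_v(\theta)$, where the sum is over covered vertices and
$$\psi_v(\theta)=\sum_{A\ni v}|A|(1+\theta_A^2)-2\max_{A\ni v}|A|\theta_A .$$

**Lemma 5.** *We have*
$$\Psi(\theta)=\min_\varphi\Bigl[\Phi(\varphi)+\sum_A(|A|\theta_A-\ell_A)^2\Bigr].$$
*Hence $\min_\theta\Psi(\theta)=\Phi^*$. Moreover, sending each $v$ to a set maximizing $|A|\theta_A$ gives $\Phi(\varphi)\le\Psi(\theta)$.*

*Proof.* Replace each maximum by the term selected by $\varphi$. The sum becomes $\sum_A(|A|^2+|A|^2\theta_A^2-2|A|\theta_A\ell_A)$, which is the expression in brackets. ∎

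Now let $G$ be $c$-closed. Fix $0<\eta\le1/100$ and let $T=100c/\eta^3$. The *core* of a maximal clique $K$ is
$$K^\circ=\{v\in K: d(v)\le|K|/\eta\}.$$
Let $\mathcal K$ be the family of cores $K^\circ$ with $|K|\ge T$ and $|K^\circ|\ge\eta|K|$. Unless stated otherwise, $\Phi$ and $\Psi$ refer to $\mathcal K$.

A vertex is *shared* if it lies in at least two sets of $\mathcal K$. Let $D$ be the total degree of the shared vertices.

**Lemma 6.** *Let $v\in A\in\mathcal K$. Then $\eta^2d(v)\le|A|\le2d(v)$ and $|A|\ge100c/\eta^2$, and $v$ lies in at most $4/\eta$ sets of $\mathcal K$. Moreover, $\Phi^*\ge\eta^2D$.*

*Proof.* The size bounds follow from the definitions.

Suppose $v$ lies in $r=\lceil4/\eta\rceil$ sets. Each of the corresponding maximal cliques has size at least $\max(T,\eta d(v))$. By Lemma 3, it shares fewer than $rc\le T/2$ vertices with the others. Their union therefore has size at least $r\eta d(v)/2\ge2d(v)>|N[v]|$, a contradiction.

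Finally, for every assignment,
$$\Phi(\varphi)\ge\sum_A|A|(|A|-\ell_A)=\sum_v\ \sum_{A\ni v,\ A\ne\varphi(v)}|A|\ge\eta^2D .\qquad∎$$

An assignment $\varphi$ defines a clustering $\mathcal C_\varphi$ into cliques, in which the uncovered vertices are singletons.

**Lemma 7.** *If $\Phi(\varphi)\le\alpha\Phi^*$ with $1\le\alpha\le2$, then*
$$\mathrm{cost}(\mathcal C_\varphi)\le\alpha(1+7\eta)\,\mathrm{OPT}+O(cn/\eta^3).$$
*The same implication holds in expectation for a random $\varphi$.*

*Proof.* We first show that some assignment has cost at most $(1+7\eta)\mathrm{OPT}+O(Tn)$. By Lemma 3, there is a partition into cliques of cost at most $\mathrm{OPT}+cn$. Fix a maximal clique $K\supseteq C$ for each of its clusters $C$.

A vertex with at most $\gamma d(v)$ cluster-mates has at least $(1-\gamma)d(v)$ cut edges. So turning any set of such vertices into singletons multiplies the cost by at most $1+2\gamma/(1-\gamma)$. We make three changes, in this order.

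1. Remove the vertices of $C\setminus K^\circ$ from each $C$. Here $\gamma=\eta$.
2. Dissolve the clusters with $|K^\circ|<\eta|K|$. Here $\gamma=2\eta$.
3. Dissolve the clusters with $|K|<T$. This costs at most $Tn$.

The first two changes multiply the cost by at most $1+7\eta$. Send every surviving cluster to its core, and assign the other covered vertices arbitrarily. This cuts no further edges.

Next, let $n'$ be the number of covered vertices. Every assignment satisfies
$$2\,\mathrm{cost}(\mathcal C_\varphi)=2m-\sum_A\ell_A(\ell_A-1)=\Phi(\varphi)+H,\qquad\text{where } H=2m+n'-\sum_A|A|^2 .$$
By Lemmas 3 and 6, $\sum_{A\ni v}|A|\le d(v)+1+8c/\eta^2$ for each covered $v$. Hence $H\ge-8cn/\eta^2$, and
$$\Phi(\varphi)+H\le\alpha(\Phi^*+H)+8cn/\eta^2 .$$
The first part of the proof bounds $\Phi^*+H$, which gives the lemma. ∎

## 4 The Load CSP and the Constant $\alpha^*$

**Definition 8.** A *$q$-instance* $I$ consists of variables and constraints.

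- Each variable $x$ has a size $s_x\in\{1,\dots,q\}$ and a color in $\{1,\dots,q\}$.
- Each constraint $j$ has a set $S_j$ of variables with distinct colors, an *exit value* $b_j\in\{0,\dots,q\}$, and a weight $w_j>0$. The weights sum to one.

For $\theta$ with entries in $[0,1]$, constraint $j$ costs
$$\chi_j(\theta)=2b_j+\sum_{x\in S_j}s_x(1+\theta_x^2)-2\max\Bigl(b_j,\ \max_{x\in S_j}s_x\theta_x\Bigr).$$
Let $\mathrm{opt}(I)=\min_\theta\sum_jw_j\chi_j(\theta)$. Let $\mathrm{val}(I)$ and $\mathrm{sdp}(I)$ be the optimum and the basic SDP value when each $\theta_x$ must be a multiple of $1/q^2$. Define
$$\alpha^*=\sup\bigl\{\mathrm{opt}(I)/\mathrm{sdp}(I)\ :\ q\ge1,\ I\text{ a }q\text{-instance with }\mathrm{sdp}(I)>0\bigr\}.$$

**A fixed CSP.** To apply Theorem 4, let a value be a table with one entry for each pair of a size and a color. Each position of a constraint reads the entry for its own size and color. This defines a finite family $\Lambda_q$.

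Every $q$-instance is an instance of $\Lambda_q$ with the same $\mathrm{val}$ and $\mathrm{sdp}$. Conversely, an instance of $\Lambda_q$ becomes a $q$-instance if we create one variable for each table entry. This preserves $\mathrm{val}$. It does not increase $\mathrm{sdp}$, since we can sum the vectors of all tables with a given entry. Thus both parts of Theorem 4 apply to $q$-instances.

**Choices.** A *choice* $\varphi$ picks a label in $S_j\cup\{\mathrm{exit}\}$ for each constraint $j$. Let $W_x$ be the total weight of the constraints containing $x$, and let $a_x$ be the fraction of this weight that picks $x$. Put
$$\mathrm{cost}(\varphi)=\sum_{j:\,\varphi(j)\neq\mathrm{exit}}2w_jb_j+\sum_xW_xs_x(1-a_x^2).\tag{1}$$
The computation in Lemma 5 gives
$$\sum_jw_j\chi_j(\theta)=\min_\varphi\Bigl[\mathrm{cost}(\varphi)+\sum_xW_xs_x(\theta_x-a_x)^2\Bigr].$$
Since $\sum_xW_xs_x\le q^2$, we obtain
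$$\mathrm{opt}(I)=\min_\varphi\mathrm{cost}(\varphi),\qquad \mathrm{opt}(I)\le\mathrm{val}(I)\le\mathrm{opt}(I)+\frac1{4q^2}.\tag{2}$$

### 4.1 Warm-up: rounding within 4/3

Let $\rho(p)$ be $(6p-1)/4$ truncated to $[0,1]$. Writing $\rho=\rho(p)$ and $\rho'=\rho(p')$, let
$$g(p,p')=\frac{\rho\rho'}{\rho+\rho'-\rho\rho'},$$
with $g=0$ when $\rho=\rho'=0$. The function $g$ is continuous.

Suppose each of several agents $j$ has a probability vector $p_j$ on some labels.

> **Clock-Rounding**
> - Give each label $\lambda$ an independent exponential clock $T_\lambda$ of rate one.
> - Agent $j$ picks the label minimizing $T_\lambda/\rho(p_j(\lambda))$. If all its rates are zero, it picks arbitrarily.

**Lemma 9.** *Agent $j$ picks $\lambda$ with probability at least $\rho(p_j(\lambda))$. Agents $j$ and $k$, possibly equal, both pick $\lambda$ with probability at least $g(p_j(\lambda),p_k(\lambda))$. Furthermore,*
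$$1-\rho(p)\le\tfrac65(1-p),\qquad 1-g(p,p')\le\tfrac43\bigl(1-\min(p,p')\bigr).$$
*If $\min(p,p')\ge5/6$, then $g=1$. If $\min(p,p')\le5/6$, the second inequality is strict unless $p=p'=1/2$.*

*Proof.* The rates of an agent sum to at most one. Indeed, if $r\ge2$ of them are positive, their sum is at most $(6-r)/4$. This proves the first claim.

Let $\rho,\rho'>0$ be the two agents' rates for $\lambda$. Given $T_\lambda=t$, both agents pick $\lambda$ if every other clock exceeds two given thresholds. Bounding the maximum of these thresholds by their sum, this has probability at least $\exp(-t(1/\rho+1/\rho'-2))$. Integrating against $e^{-t}\,dt$ gives $g$.

The bound on $1-\rho(p)$ is immediate from its three linear pieces. For the bound on $g$, assume $p\le p'$. The cases $p\le1/6$ and $p\ge5/6$ are clear. In between, $g\ge\rho/(2-\rho)$, with equality only if $\rho'=\rho$. As a function of $p$, the right side is strictly convex, and its tangent at $p=1/2$ is $(4p-1)/3$. ∎

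### 4.2 The constant lies strictly between 1 and 4/3

**Lemma 10.** *There is an $\alpha<4/3$ such that $\mathrm{opt}(I)\le\alpha\,\mathrm{sdp}(I)$ for every $q$ and every $q$-instance $I$. Moreover, $\alpha^*>1$.*

*Proof.* Fix an optimal SDP solution. Under $\mu_j$, let constraint $j$ pick a label attaining the maximum in $\chi_j$, and let $p_j$ be the distribution of this label. Each constraint has its own exit label. Define
$$f_{jx}(t)=\Pr_{\mu_j}[j\text{ picks }x\mid\theta_x=t],\qquad \tau_x(j,k)=\mathbf E\bigl[f_{jx}(\theta_x)f_{kx}(\theta_x)\bigr].$$
The law of $\theta_x$ is the same in all constraints, so $\tau_x$ is well defined. It satisfies $\tau_x(j,k)\le\min(p_j(x),p_k(x))$.

Let $j,k$ be independent constraints containing $x$, drawn in proportion to their weights, and let $\bar f_x=\mathbf E_jf_{jx}$. Since $\theta^2-2\theta\bar f_x\ge-\bar f_x^{\,2}$,
$$\mathrm{sdp}(I)\ge\sum_j2w_jb_j\bigl(1-p_j(\mathrm{exit})\bigr)+\sum_xW_xs_x\,\mathbf E_{j,k}\bigl[1-\tau_x(j,k)\bigr].$$
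We compare this with (1) term by term. Say that a pair $(j,k)$ *fails at $x$* if $j$ and $k$ do not both pick $x$. By (2), it suffices to find a random choice with two properties:

- Each pair fails at $x$ with probability at most $\alpha(1-\tau_x(j,k))$.
- Each constraint $j$ misses its exit with probability at most $\alpha(1-p_j(\mathrm{exit}))$.

Let $\xi\le1/100$ be a small absolute constant. Call $(j,k)$ *critical at $x$* if $\tau_x(j,k)\ge\frac12-\xi$ and $p_j(x),p_k(x)\le\frac12+\xi$.

By Lemma 9, Clock-Rounding achieves factor $4/3$ on all pairs and $6/5$ on exits. By the strictness statement of that lemma and compactness, it achieves $4/3-\kappa$ on all non-critical pairs. Here $\kappa\in(0,2/15]$ depends only on $\xi$.

For the critical pairs we use a second rounding. Let
$$\mathbf u_{jx}=\sum_t(2f_{jx}(t)-1)\,\mathbf v_{x,t},$$
a vector of norm at most one. Call $x$ *decisive for $j$* if $\|\mathbf u_{jx}\|\ge1-8\xi$ and $|p_j(x)-\frac12|\le\xi$. A constraint has at most two decisive variables.

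> **Hyperplane-Rounding**
> - Draw one standard Gaussian vector $\mathbf g$.
> - If some label has $p_j(\lambda)\ge3/4$, constraint $j$ picks it.
> - Otherwise $j$ picks a decisive $x$ with $\langle\mathbf g,\mathbf u_{jx}\rangle>0$. If there is none, it picks the exit.

The second step guarantees factor 4 on all pairs and exits. Now let $(j,k)$ be critical at $x$. Then
$$\langle\mathbf u_{jx},\mathbf u_{kx}\rangle=4\tau_x(j,k)-2p_j(x)-2p_k(x)+1\ge1-8\xi .$$
So $x$ is decisive for both constraints, and $\|\mathbf u_{jx}-\mathbf u_{kx}\|\le4\sqrt\xi$. Neither constraint has a label of probability at least $3/4$.

Suppose $x'\neq x$ is also decisive for $j$. Work in $L^2(\mu_j)$, and let $Y_x,Y_{x'}\in\{\pm1\}$ indicate whether $j$ picks $x$ and $x'$, respectively. Since $2f_{jx}-1=\mathbf E[Y_x\mid\theta_x]$,
$$\|Y_x-(2f_{jx}-1)\|^2=1-\|\mathbf u_{jx}\|^2\le16\xi,$$
and the same holds for $x'$. Also $\|Y_x+Y_{x'}\|^2=4(1-p_j(x)-p_j(x'))\le8\xi$. The SDP vectors have the same inner products as these functions, so $\|\mathbf u_{jx}+\mathbf u_{jx'}\|\le11\sqrt\xi$. The same argument applies to $k$.

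With probability $\frac12-O(\sqrt\xi)$, therefore, both $\mathbf u_{jx}$ and $\mathbf u_{kx}$ have positive projection on $\mathbf g$, and the other decisive vectors of $j$ and $k$ have negative projection. Choose $\xi$ so that this probability is at least $0.45$. The pair then fails with probability at most $0.55\le\frac65(1-\tau_x(j,k))$.

Use Hyperplane-Rounding with probability $\kappa/4$, and Clock-Rounding otherwise. Non-critical pairs and exits get factor at most $4/3-\kappa/4$. Critical pairs get factor at most $4/3-\kappa/30$. This proves the first claim.

For the second claim, let $q=10$. Take five variables of size one with distinct colors, and five constraints of equal weight forming a cycle, all with $b_j=0$. Every choice has $\sum_xa_x^2\le9/4$, so $\mathrm{opt}\ge1.1$.

Take planar unit vectors $\mathbf u_x$ orthogonal to $\mathbf v_0$, with angle $4\pi/5$ between consecutive ones. Put $\mathbf v_{x,0.95}=(\mathbf v_0+\mathbf u_x)/2$ and $\mathbf v_{x,0}=(\mathbf v_0-\mathbf u_x)/2$. This is a feasible SDP solution of value
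$$2+0.95^2-1.9\cdot\frac{3-\cos(4\pi/5)}4<1.094 .\qquad∎$$

## 5 The Sublinear-Time Algorithm

### 5.1 Finding the cliques

Let $L=C\log n$, where $C$ is a sufficiently large constant depending on $\eta$.

> **Find-Cliques**
> - Select each ordered edge $(a,b)$ independently with probability $\min(1,L/d(a)^2)$.
> - For each selected edge with $d(b)\le2d(a)/\eta$:
>   1. Let $Z=\{v\in N[a]\cap N[b]: d(v)\le2d(a)/\eta\}$. Skip the edge if $|Z|<10c$.
>   2. Draw $L$ uniform vertices $w\in Z$. Let $Y$ consist of the vertices of $Z$ that lie in $N[w]$ for at least 85% of the draws. Skip the edge if $|Y|<2c$.
>   3. Draw $L$ uniform vertices of $Y$, and record the intersection of their closed neighborhoods.
> - Remove duplicates, and output the cores that satisfy the two size conditions defining $\mathcal K$.

**Lemma 11.** *Find-Cliques runs in expected time $n\log^{O(1)}n$ and outputs $\mathcal K$ with high probability.*

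*Proof.* A selected edge $(a,b)$ takes time $O(Ld(a)/\eta)$. The expected number of selected edges at $a$ is at most $L/d(a)$, and they can be generated without scanning the neighbors of $a$. This gives the time bound.

*Every recorded set is a maximal clique.* By Hoeffding's inequality, with high probability every $v\in Y$ has $|N[v]\cap Z|\ge0.8|Z|$. Likewise, $Y$ contains every $v\in Z$ with $|N[v]\cap Z|\ge0.9|Z|$.

Two vertices of $Y$ then have at least $0.6|Z|-2\ge c$ common neighbors, so $Y$ is a clique. Let $K\supseteq Y$ be a maximal clique. A vertex outside $K$ is adjacent to fewer than $c\le|Y|/2$ vertices of $Y$, so it survives Step 3 with probability at most $2^{-L}$. Thus the recorded set is $K$ with high probability.

*Every set of $\mathcal K$ is found.* Let $A=K^\circ\in\mathcal K$ and $s=|A|$. Every $a\in A$ satisfies $|K|-1\le d(a)\le|K|/\eta\le s/\eta^2$. Hence any distinct $a,b\in A$ pass the degree test and give $Z\supseteq A$.

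By Lemma 3, there are at most $s\cdot(s/\eta^2)\cdot c$ triples $(a,b,v)$ with $a,b\in A$ and $v\notin K$ adjacent to both. So the average of $|Z\setminus K|$ over ordered pairs of $A$ is at most $2c/\eta^2\le s/50$. At least half of the pairs therefore have $|Z\setminus K|\le|Z|/25$.

For such a pair, $Y\supseteq A$. The recorded maximal clique then shares at least $c$ vertices with $K$, so it equals $K$. The probability that none of these pairs is selected is at most $e^{-L\eta^4/4}$. A union bound over the at most $4n/\eta$ sets of $\mathcal K$ finishes the proof. ∎

### 5.2 Reducing to a fixed CSP

**Lemma 12.** *Given $\mathcal K$, in expected time $n\log^{O(1)}n$ we can find, with high probability, an assignment with $\Phi(\varphi)\le(\alpha^*+O(\eta))\Phi^*$.*

*Proof.* Put $\gamma=\eta^4$ and $\delta=\eta^{11}$. Let $t_A$ be the number of shared vertices of $A$. By Lemma 6, $\sum_At_A|A|\le8D/\eta$.

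**Almost isolated cliques.** Call $A$ *settled* if $t_A\le\gamma|A|$, and fix $\theta_A=1$ for all settled sets. Every assignment has $|A|-\ell_A\le t_A$. By Lemmas 5 and 6, the minimum of $\Psi$ under this restriction is at most
$$\Phi^*+\sum_{A\text{ settled}}t_A^2\le\Phi^*+8\gamma D/\eta\le(1+8\eta)\Phi^*.\tag{3}$$

Call a vertex *active* if it is shared or lies in an unsettled set. All other covered vertices now have $\psi_v=0$. The total degree $D'$ of the active vertices satisfies
$$D'\le D+\sum_{A\text{ unsettled}}\frac{|A|^2}{\eta^2}\le D+\frac1{\gamma\eta^2}\sum_At_A|A|\le\frac{9\,\Phi^*}{\eta^9}.\tag{4}$$

For an active $v$, let $b_v$ be the size of the largest settled set containing $v$, or zero if there is none. Then $\psi_v$ is a nonnegative constant plus
$$\psi'_v=2b_v+\sum_{A}|A|(1+\theta_A^2)-2\max\Bigl(b_v,\ \max_A|A|\theta_A\Bigr),$$
where $A$ ranges over the unsettled sets containing $v$. Let $\Psi'=\sum_{v\text{ active}}\psi'_v$.

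**Windows of sizes.** Let $R$ be a large integer and $q=\lceil2^R/\delta\rceil$. Choose an offset $o$ uniformly from $\{0,\dots,R-1\}$. If $2^{o+iR}\le|A|<2^{o+(i+1)R}$ for an integer $i$, give $A$ the *unit* $u_A=\delta\,2^{o+iR}$. Give it the rounded size $\lceil|A|/u_A\rceil\le q$ and an independent uniform color in $\{1,\dots,q\}$.

Call an active vertex *lucky* if its sets have a common unit $u_v$ and distinct colors. A vertex lies in at most $4/\eta$ sets, and their sizes differ by a factor of at most $2/\eta^2$. So if $R$ is large enough in terms of $\eta$, each active vertex is unlucky with probability at most $\delta$. Resample until the unlucky vertices have total degree at most $2\delta D'$. This takes a constant expected number of attempts.

Form a $q$-instance $I$ whose variables are the unsettled sets. Each lucky vertex $v$ gives one constraint, on the unsettled sets containing $v$. Its exit value is $\lceil b_v/u_v\rceil$ and its weight is $u_v/U$, where
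$$U=\sum_{v\text{ lucky}}u_v\le2\delta D' .$$

Rounding changes each size by a relative amount of at most $\delta$. The function $\psi'_v$ is 4-Lipschitz in each size and lies in $[0,16d(v)/\eta]$. Hence, for every $\theta$,
$$\Bigl|U\sum_jw_j\chi_j(\theta)-\Psi'(\theta)\Bigr|\le64\,\delta D'/\eta .\tag{5}$$

**Solving the instance.** By (2) and Lemma 10, every $q$-instance satisfies $\mathrm{val}\le\alpha^*\mathrm{sdp}+1/4$. So Theorem 4(2) finds a $\theta$ of cost at most $\alpha^*\mathrm{opt}(I)+2$. We repeat it $O(\log n)$ times and keep the best result. By (4) and (5),
$$\Psi'(\theta)\le\alpha^*\min\Psi'+O(\delta D'/\eta)\le\alpha^*\min\Psi'+O(\eta)\Phi^*.$$
Adding back the nonnegative constants and using (3) gives $\Psi(\theta)\le(\alpha^*+O(\eta))\Phi^*$. Lemma 5 converts $\theta$ into the required assignment. ∎

Theorem 1(1) follows from Lemmas 7, 10, 11 and 12, with $\eta$ a small constant times $\epsilon$.

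## 6 Hardness of Approximation

We now show that every $q$-instance arises from a graph.

**Lemma 13.** *Fix $q$ and $\delta>0$. A polynomial-time algorithm maps each $q$-instance $J$ to an integer $c$, a $c$-closed graph $G$ and a number $\Gamma>0$ such that*
$$\bigl|2\,\mathrm{OPT}(G)/\Gamma-\mathrm{opt}(J)\bigr|\le\delta\qquad\text{and}\qquad cn\le\delta\Gamma .$$

*Proof.* Colors play no further role. We only use that the variables of a constraint are distinct.

**Removing exits.** Let $\gamma=\delta/(4q)$. For each constraint $j$ with $b_j>0$, replace the exit by a new variable $z$ of size $b_j$. Add a constraint on $z$ alone, with weight $w_j/\gamma$ and exit value zero. Its cost is $b_j(1-\theta_z)^2$.

At $\theta_z=1$ we recover the old cost. At $\theta_z=1-t$, the weighted cost is lower than that by at most $w_jb_j(2t-t^2/\gamma)\le w_jq\gamma$. So the optimum changes by at most $\delta/4$. The total weight is now at most $1+1/\gamma$, and every constraint has at most $k=q+1$ variables.

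Next, round the weights down to multiples of $1/w_0$. For a polynomially bounded integer $w_0$, this changes the optimum by at most $\delta/4$. Delete constraints that are empty or have weight zero, and delete unused variables. Call the result $J'$. From now on, $w_j$ denotes the integer numerator of the weight, and $W_x=\sum_{j:x\in S_j}w_j$.

**The graph.** Let $M$ be a large constant, and put
$$N_x=\frac{M\,q!\,W_x}{s_x},\qquad Z=M^2q!\,\bigl(\max_xN_x\bigr)^k,\qquad S=\frac Z{Mq!},\qquad\Gamma=w_0ZS .$$
Make $N_x$ copies of each variable $x$. For each constraint $j$, and each way of choosing one copy of every $x\in S_j$, create
$$\Bigl\lfloor w_jZ\Big/\prod_{x\in S_j}N_x\Bigr\rfloor$$
vertices that belong to the chosen copies. The graph $G$ is the union of the cliques on the copies, which we call *planted*. It has polynomial size.

Rounding down loses at most a $1/M$ fraction of any multiplicity. So each copy of $x$ has size
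$$(1\pm1/M)\,W_xZ/N_x=(1\pm1/M)\,s_xS .$$
Copies of the same variable are disjoint. Copies of distinct variables $x,x'$ share at most $W_xZ/(N_xN_{x'})\le h$ vertices, where $h=qS/M$.

A common neighbor of two non-adjacent vertices lies in the intersection of two distinct planted cliques, one through each of them. Hence $G$ is $c$-closed for $c=\lfloor k^2h\rfloor+1$. Since $n=O(w_0Z)$, we have $cn=O(\Gamma/M)$. The hidden constants here and below depend only on $q$ and $\delta$.

**Its optimum.** Let $C$ be a clique contained in no planted clique, and let $v\in C$. For each planted $K\ni v$, choose a vertex in $C\setminus K$. It is adjacent to all of $C\cap K$, so $|C\cap K|\le kh$. Hence $|C|\le k^2h<c$.

By Lemma 3, therefore, restricting to clusters inside planted cliques costs $O(cn)$. Also, $2m$ differs from $\sum_K|K|^2$ by $O(cn)$. Applying Lemma 5 to the family of planted cliques gives
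$$2\,\mathrm{OPT}(G)=\min_\theta\Psi(\theta)\pm O(cn).$$

Given values $\theta$ on the copies, let $\tilde\theta_x$ be the value of a uniformly random copy of $x$, chosen independently for each $x$. The estimates on sizes and multiplicities give
$$\Psi(\theta)=\Gamma\cdot\mathbf E\Bigl[\sum_j\frac{w_j}{w_0}\chi_j(\tilde\theta)\Bigr]\pm O(\Gamma/M).$$
The expectation is always at least $\mathrm{opt}(J')$. It equals $\mathrm{opt}(J')$ when all copies follow an optimal solution of $J'$. Taking $M$ large enough proves the lemma. ∎

*Proof of Theorem 1(2).* Let $\alpha=\alpha^*-\epsilon$. We may assume $\alpha>0$. Choose an instance $I$ with $\mathrm{opt}(I)>\alpha\,\mathrm{sdp}(I)$, and then choose $\delta>0$ such that
$$\mathrm{opt}(I)-3\delta>\alpha\bigl(\mathrm{sdp}(I)+2\delta\bigr)+2B\delta .$$
Replacing $q$ by a multiple leaves $\mathrm{opt}(I)$ unchanged and does not increase $\mathrm{sdp}(I)$. So we may assume $1/(4q^2)\le\delta$.

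By Theorem 4(1) and (2) of Section 4, it is Unique-Games-hard to distinguish $\mathrm{opt}(J)\le\mathrm{sdp}(I)+\delta$ from $\mathrm{opt}(J)\ge\mathrm{opt}(I)-2\delta$. Apply Lemma 13 to $J$.

In the first case, a clustering of cost at most $\alpha\,\mathrm{OPT}+Bcn$ costs at most
$$\tfrac\Gamma2\bigl(\alpha(\mathrm{sdp}(I)+2\delta)+2B\delta\bigr).$$
In the second case, every clustering costs at least $\frac\Gamma2(\mathrm{opt}(I)-3\delta)$, which is larger. So finding such a clustering distinguishes the two cases. ∎

## 7 The Distributed Threshold

### 7.1 The algorithm

In two rounds, each vertex learns the sets of $\mathcal K$ that contain it. Give each covered vertex $v$ a probability vector $p_v$ on these sets, and define the convex function
$$F(p)=\sum_{A\in\mathcal K}\ \sum_{v,w\in A}\bigl(1-\min(p_v(A),p_w(A))\bigr).$$
On integral points $F$ equals $\Phi$, so $\min F\le\Phi^*$. Only the shared vertices have more than one possible vector.

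Run projected subgradient descent in the norm $\|p\|^2=\sum_{v\text{ shared}}d(v)\|p_v\|_2^2$, with step size $h=\eta^4$, for $t=\lceil\eta^{-7}\rceil$ steps. In each step, $v$ moves against its block of the subgradient, scaled by $h/d(v)$, and projects back to its simplex. This needs only the vectors of its neighbors, so a step takes one round.

The squared diameter of the domain is at most $2D$. By Lemma 6, the block of $v$ has Euclidean norm at most $8d(v)/\sqrt\eta$. So the squared dual norm of a subgradient is at most $64D/\eta$. The standard bound for the average iterate $\bar p$ gives
$$F(\bar p)\le\Phi^*+\frac D{ht}+\frac{32hD}\eta\le(1+33\eta)\Phi^*.$$

Finally, apply Clock-Rounding to $\bar p$. The clock of a set is drawn by its member with the smallest identifier. Lemma 9 gives $\mathbf E\,\Phi(\varphi)\le\frac43F(\bar p)$. Theorem 2(1) now follows from Lemma 7.

### 7.2 The lower bound

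Lubotzky, Phillips and Sarnak [LPS88] construct, for arbitrarily large $\Delta$, infinitely many $\Delta$-regular graphs $H$ with the following properties. If $H$ has $N$ vertices, its girth is $\Omega(\log_\Delta N)$, and all its nontrivial eigenvalues are at most $2\sqrt\Delta$ in absolute value.

Let $G_1$ be the line graph of two disjoint copies of $H$. Let $G_2$ be the line graph of the bipartite double cover of $H$. Both graphs are 2-closed, and both have $n=N\Delta$ vertices and $m=(\Delta-1)n$ edges. Every clique in them is contained in a *star*, the set of edges at one vertex of the underlying graph.

**Lemma 14.** *$\mathrm{OPT}(G_2)\le m/2$, and $\mathrm{OPT}(G_1)\ge\bigl(2/3-O(\Delta^{-1/2})\bigr)m$.*

*Proof.* For $G_2$, take the stars on one side of the bipartition.

For $G_1$, Lemmas 3 and 5 give $2\,\mathrm{OPT}\ge\min_\theta\Psi(\theta)-O(n)$, where $\Psi$ refers to the family of stars. Each copy of $H$ contributes
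$$N\Delta^2\Bigl(1+\mathbf E_a\,\theta_a^2-\mathbf E_{ab\in E(H)}\max(\theta_a,\theta_b)\Bigr).$$
Let $P(t)$ be the fraction of vertices with $\theta_a\le t$. By the expander mixing lemma, a random edge has both values at most $t$ with probability at least $P(t)^2-2/\sqrt\Delta$. So the expression in parentheses is at least
$$\int_0^1\bigl(2t-2tP(t)+P(t)^2\bigr)dt-\frac2{\sqrt\Delta}\ \ge\ \int_0^1(2t-t^2)\,dt-\frac2{\sqrt\Delta}\ =\ \frac23-\frac2{\sqrt\Delta}.\qquad∎$$

The cost of a labeling is not a local quantity, because distant vertices may share a label. We therefore use a proxy. Let $Q$ be the number of cut edges plus the number of induced three-vertex paths whose vertices all have the same label.

**Lemma 15.** *On $G_1$ and $G_2$, every labeling satisfies $\mathrm{OPT}-n\le Q\le\mathrm{cost}$.*

*Proof.* Two non-adjacent vertices have at most one common neighbor, so $Q\le\mathrm{cost}$.

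Suppose a vertex has $i\ge1$ neighbors with its label in one of its stars and $j\ge1$ in the other. Giving it a fresh label increases $Q$ by at most $i+j-ij\le1$. After at most $n$ such steps, no such vertex remains. Every connected set of equally labeled vertices is then contained in a star. So $Q$ equals the cost of clustering the graph into the maximal such sets. ∎

*Proof of Theorem 2(2).* Run an $r$-round algorithm with uniformly random identifiers and port numbers. Each term of $Q$ depends only on a neighborhood of radius $r+O(1)$.

Suppose $r$ is at most a sufficiently small constant times $\log_\Delta N$. Then these neighborhoods look like the line graph of the $\Delta$-regular tree, in both $G_1$ and $G_2$. The two graphs have the same number of edges and the same number of induced three-vertex paths. Hence $\mathbf E\,Q$ is the same on both.

If the algorithm had expected cost at most $(4/3-\epsilon)\mathrm{OPT}+Bn$, then Lemmas 14 and 15 would give
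$$\bigl(2/3-O(\Delta^{-1/2})\bigr)m-n\ \le\ \mathbf E\,Q\ \le\ (2/3-\epsilon/2)\,m+Bn .$$
Since $m=(\Delta-1)n$, this fails once $\Delta$ is a large enough constant in terms of $\epsilon$ and $B$. ∎

## References

- [ACN08] N. Ailon, M. Charikar, A. Newman. Aggregating inconsistent information: ranking and clustering. *J. ACM*, 2008.
- [AKV26] S. Azizeddin, E. Kipouridis, N. Varma. Constrained correlation clustering: towards optimality. arXiv:2608.05700.
- [AW22] S. Assadi, C. Wang. Sublinear time and space algorithms for correlation clustering via sparse-dense decompositions. ITCS 2022.
- [BBC04] N. Bansal, A. Blum, S. Chawla. Correlation clustering. *Machine Learning*, 2004.
- [BCMT22] S. Behnezhad, M. Charikar, W. Ma, L.-Y. Tan. Almost 3-approximate correlation clustering in constant rounds. FOCS 2022.
- [BNS13] N. Buchbinder, J. Naor, R. Schwartz. Simplex partitioning via exponential clocks and the multiway cut problem. STOC 2013.
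- [CCL+24] N. Cao, V. Cohen-Addad, E. Lee, S. Li, A. Newman, L. Vogl. Understanding the cluster LP for correlation clustering. STOC 2024. Corrected version: arXiv:2404.17509.
- [CCL+25] N. Cao et al. Solving the correlation cluster LP in sublinear time. STOC 2025. arXiv:2503.20883.
- [CGW05] M. Charikar, V. Guruswami, A. Wirth. Clustering with qualitative information. *JCSS*, 2005.
- [CLLN23] V. Cohen-Addad, E. Lee, S. Li, A. Newman. Handling correlated rounding error via preclustering. FOCS 2023.
- [CLN22] V. Cohen-Addad, E. Lee, A. Newman. Correlation clustering with Sherali-Adams. FOCS 2022.
- [CLP+24] V. Cohen-Addad, D. R. Lolck, M. Pilipczuk, M. Thorup, S. Yan, H. Zhang. Combinatorial correlation clustering. STOC 2024.
- [CMSY15] S. Chawla, K. Makarychev, T. Schramm, G. Yaroslavtsev. Near optimal LP rounding algorithm for correlation clustering on complete and complete $k$-partite graphs. STOC 2015.
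- [CX26a] Y. Cao, Y. Xu. Cluster deletion is as hard to approximate as vertex cover. arXiv:2608.04883.
- [CX26b] Y. Cao, Y. Xu. Optimal approximation for constrained correlation clustering via repulsion. arXiv:2611.04784.
- [FLT04] U. Feige, L. Lovász, P. Tetali. Approximating min sum set cover. *Algorithmica*, 2004.
- [FRS+20] J. Fox, T. Roughgarden, C. Seshadhri, F. Wei, N. Wein. Finding cliques in social networks: a new distribution-free model. *SIAM J. Comput.*, 2020.
- [GS26] D. García-Soriano, A. Schohn. Approximate dual separation for the cluster LP: a 1.387-approximation for correlation clustering. arXiv:2607.27829.
- [GW95] M. Goemans, D. Williamson. Improved approximation algorithms for maximum cut and satisfiability problems using semidefinite programming. *J. ACM*, 1995.
- [KT02] J. Kleinberg, É. Tardos. Approximation algorithms for classification problems with pairwise relationships. *J. ACM*, 2002.
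- [LPS88] A. Lubotzky, R. Phillips, P. Sarnak. Ramanujan graphs. *Combinatorica*, 1988.
- [Ope26] OpenAI. The Unique Games Theorem. Preprint, September 2026, github.com/openai/math.
- [Rag08] P. Raghavendra. Optimal algorithms and inapproximability results for every CSP? STOC 2008.
- [RS09] P. Raghavendra, D. Steurer. How to round any CSP. FOCS 2009.
- [Sta22] A. Stanković. Some results on approximability of minimum sum vertex cover. APPROX 2022.
- [Ste10] D. Steurer. Fast SDP algorithms for constraint satisfaction problems. SODA 2010.
- [Yos11] Y. Yoshida. Optimal constant-time approximation algorithms and (unconditional) inapproximability results for every bounded-degree CSP. STOC 2011.
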